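\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\mcal}[1]{\mathcal{#1}}
\newcommand{\mrm}[1]{\mathrm{#1}}
\newcommand{\mbb}[1]{\mathbb{#1}}
\newcommand{\bsym}[1]{\boldsymbol{#1}}
\newcommand{\bdot}{{\textstyle \cdot}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HDR}{\mathrm{H}_{\mathrm{DR}}}
\renewcommand{\paragraph}[1]{\bigskip \noindent \textbf{#1.}}

\title{Adelic Chern Forms via the Universal Connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a vector bundle on a scheme $X$ of finite type over a field
of characteristic $0$. H\"ubl and Yekutieli showed that $E$ has adelic
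connections, and that for smooth $X$ their Chern forms represent the
De Rham Chern classes. We give a short proof, valid for singular $X$
as well. It rests on one lemma: freely adjoining a connection to the
De Rham complex does not change the cohomology. The proof uses no
simplicial De Rham theorem, no pullback of adeles, no Whitney formula
and no splitting principle.
\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Let $k$ be a field of characteristic $0$, let $X$ be a finite type
$k$-scheme, and let $\mcal{E}$ be a locally free $\mcal{O}_X$-module of
rank $r \geq 1$. Beilinson's adeles \cite{Be} provide a flasque
resolution $\mcal{A}^{\bdot}_X$ of the De Rham complex
$\Omega^{\bdot}_X = \Omega^{\bdot}_{X/k}$. Its global sections
therefore compute
$\HDR^{\bdot}(X) := \mrm{H}^{\bdot}(X, \Omega^{\bdot}_X)$. (We use this
notation even if $X$ is singular.)

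Adelic representatives of Chern classes were first written down by
Parshin \cite{Pa}. H\"ubl and Yekutieli \cite{HY2} obtained such
representatives from curvature. Their {\em adelic connections} have
coefficients in a sheaf $\tilde{\mcal{A}}^{\bdot}_X$ of commutative
differential graded algebras (DGAs), the Thom-Sullivan adeles, which
comes with an integration map
$\int_{\Delta} : \tilde{\mcal{A}}^{\bdot}_X \to \mcal{A}^{\bdot}_X$.
These objects are recalled in Section 1.

Write $I_r(k) = k[P_1, \ldots, P_r]$ for the algebra of invariant
polynomials on $r \times r$ matrices, where
$\det(T - M) = \sum_{i=0}^{r} (-1)^i P_i(M) T^{r-i}$.
Our aim is a simpler proof of the main theorem of \cite{HY2}, in the
following form.

\begin{thm} \label{main}
Let $X$ and $\mcal{E}$ be as above.
\begin{enumerate}
\item Adelic connections on $\mcal{E}$ exist. Indeed, any family of
connections on the completed stalks $\widehat{\mcal{E}}_x$, $x \in X$,
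determines one.
\item Let $\nabla$ be any adelic connection on $\mcal{E}$, with
curvature $R$. The forms $P(R)$, $P \in I_r(k)$, are closed, and the
$k$-algebra homomorphism
\[ I_r(k) \to \mrm{H}^{\bdot} \Gamma(X, \tilde{\mcal{A}}^{\bdot}_X),
\qquad P \mapsto [P(R)], \]
does not depend on $\nabla$.
\item If $P = Q(P_1, \ldots, P_r)$, then
\[ \Bigl[ \int_{\Delta} P(R) \Bigr] =
Q(c_1(\mcal{E}), \ldots, c_r(\mcal{E})) \in
\mrm{H}^{\bdot} \Gamma(X, \mcal{A}^{\bdot}_X) = \HDR^{\bdot}(X) . \]
In particular the Chern form
$c_i(\mcal{E}; \nabla) := \int_{\Delta} P_i(R) \in
\Gamma(X, \mcal{A}^{2i}_X)$
represents the usual Chern class $c_i(\mcal{E})$.
\end{enumerate}
\end{thm}

The three parts correspond to Proposition 3.11, Theorem 3.7 and
Theorem 3.17 of \cite{HY2} (arXiv numbering; see Remark \ref{compare}).
The last of these assumes that $X$ is smooth. The applications made of
the theorem in \cite{HY2} are not treated here.

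\paragraph{Outline of the Proof}
The map $\int_{\Delta}$ does not preserve products. In \cite{HY2} this
is overcome by the simplicial De Rham theorem and its multiplicative
refinement, which rest on acyclic models. The classes are then
identified by checking the axioms for Chern classes. This requires
pullback of adeles and a Whitney formula for adelic connections, and
it relies on the splitting principle.

We avoid all these steps by identifying the classes {\em before}
integrating, and without using adeles. Adjoin to $\Omega^{\bdot}_X$ the
entries of an indeterminate connection matrix, together with their
differentials. The cohomology is unchanged, and every connection, with
whatever coefficients, is a specialization of the resulting universal
one. So the class of $P_i(R)$ always comes from one fixed class
$w_i \in \HDR^{2i}(X)$. Now repeat the construction on the projective
bundle of $\mcal{E}$, for connections that preserve the tautological
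line. The curvature of the line is then an eigenvalue of the curvature
matrix, and the characteristic equation is the very relation by which
Grothendieck defines Chern classes. Hence $w_i = c_i(\mcal{E})$.

After this, all one needs to know about $\int_{\Delta}$ is that it is a
map of complexes which restricts to the identity on
$\Omega^{\bdot}_X$. Apart from general sheaf theory, the proof quotes
only Beilinson's resolution and the projective bundle theorem. These
are needed already to give meaning to the two sides of the formula in
part 3, and \cite{HY2} depends on both.

\paragraph{Earlier Work}
The algebra carrying the universal connection is the Weil algebra of
Beilinson and Kazhdan. Their unpublished work, including the
quasi-isomorphism with $\Omega^{\bdot}_X$ and the resulting Weil
homomorphism, is described in \cite{Es} and \cite{BE}. The universal
property goes back to Cartan \cite{Ca}. We prove what we need from
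scratch, allowing for a subbundle. Lemma \ref{cw} consists of
classical Chern-Weil calculations, and the use of a connection adapted
to the tautological line is familiar from differential geometry.
Formula (\ref{bary}) is Bott's gluing of connections \cite{Bo}, as used
in \cite{Du} and \cite{HY2}. The parallel \v{C}ech theory on complex
manifolds is developed by Hosgood \cite{Ho}, following Green, again
with an axiomatic comparison of Chern classes. What the present paper
contributes is the reduction of the adelic theorem to the universal
case, by way of Theorem \ref{general}.

\section{Chern Classes and Adeles}

This section only fixes definitions and lists the facts we quote.
All schemes are of finite type over $k$. DGAs are associative unital
$k$-algebras in degrees $\geq 0$. Commutativity and tensor products of
DGAs are understood in the graded sense.

The hypercohomology $\mrm{H}^{\bdot}(X, \mcal{B})$ of a sheaf of DGAs
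$\mcal{B}$ is a graded algebra. A morphism $f : Y \to X$ together with
a DGA homomorphism $\mcal{B} \to f_* \mcal{B}'$ induces, functorially,
an algebra homomorphism
$\mrm{H}^{\bdot}(X, \mcal{B}) \to \mrm{H}^{\bdot}(Y, \mcal{B}')$.
A closed global section $b$ of $\mcal{B}$ has a class
$\cl(b) \in \mrm{H}^{\bdot}(X, \mcal{B})$, and $\cl$ is natural and
respects sums and products. See \cite{SP}, Chapter ``Cohomology of
Sheaves''.

Let $\mcal{L}$ be an invertible sheaf, with generators $e_i$ on an open
cover $\{ U_i \}$, and write $e_i = g_{ij} e_j$. Then
$c_1(\mcal{L}) \in \HDR^2(X)$ is the class of the \v{C}ech cocycle
$\{ g_{ij}^{-1} \dd g_{ij} \}$. Signs are as in \cite{HY2}: the total
differential on \v{C}ech $q$-cochains is $\delta + (-1)^q \dd$, and
$(\delta a)_{ij} = a_j - a_i$.

Let $\pi : \mbb{P} \to X$ be the bundle of lines in $\mcal{E}$, let
$\mcal{L} \subset \pi^* \mcal{E}$ be the tautological line, and put
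$h := c_1(\mcal{L})$. The projective bundle theorem says that
$1, h, \ldots, h^{r-1}$ is a basis of $\HDR^{\bdot}(\mbb{P})$ over
$\HDR^{\bdot}(X)$. No smoothness is required; see \cite{SP}, Chapter
``de Rham Cohomology'', Section ``Projective space bundle formula''.
Following Grothendieck \cite{Gr}, the {\em Chern classes}
$c_i(\mcal{E}) \in \HDR^{2i}(X)$ are the unique classes satisfying
$c_0(\mcal{E}) = 1$ and
\begin{equation} \label{groth}
\sum_{i=0}^{r} (-1)^i \, \pi^* c_i(\mcal{E}) \cdot h^{r-i} = 0 .
\end{equation}

\begin{dfn}
An {\em $\Omega_X$-algebra} is a sheaf $\mcal{B}$ of commutative DGAs
on $X$, together with a DGA homomorphism
$\iota : \Omega^{\bdot}_X \to \mcal{B}$. A homomorphism of
$\Omega_X$-algebras is a DGA homomorphism compatible with $\iota$.
\end{dfn}

We turn to adeles. Let
$\mcal{C}_l^p := \underline{\mbb{A}}^l(\Omega^p_X)$ be the sheaf of
Beilinson adeles with values in $\Omega^p_X$, taken over all chains of
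specializations $(x_0, \ldots, x_l)$, repetitions allowed. We use only
the following properties (\cite{Be}, \cite{Hr}; for the exterior
derivative see \cite{HY1}).
\begin{enumerate}
\item[(A1)] The sheaves $\mcal{C}_l = \bigoplus_p \mcal{C}^p_l$ form a
cosimplicial $\Omega_X$-algebra. That is, a nondecreasing map
$\sigma : [m] \to [l]$, where $[l] = \{ 0, \ldots, l \}$, induces
functorially a homomorphism $\sigma_* : \mcal{C}_m \to \mcal{C}_l$.
\item[(A2)] $\Gamma(U, \mcal{C}_0) =
\prod_{x \in U} \widehat{\Omega}^{\bdot}_{X, x}$, the product of the
completed stalks.
\item[(A3)] Let $\mcal{A}^{p,q}_X \subset \mcal{C}^p_q$ be the common
kernel of the codegeneracies, and let
$\partial := \sum (-1)^i \partial^i_*$ be the alternating sum of the
cofaces. Then $(\mcal{A}^{p, \bdot}_X, \partial)$ is a flasque
resolution of $\Omega^p_X$.
\end{enumerate}
Denote by $\mcal{A}^{\bdot}_X$ the total complex of the first quadrant
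double complex $\mcal{A}^{p,q}_X$, with differential
$\partial + (-1)^q \dd$. By (A3) the inclusion
$\epsilon : \Omega^{\bdot}_X \to \mcal{A}^{\bdot}_X$ is a
quasi-isomorphism into a complex of flasque sheaves. The
identification in Theorem \ref{main} is given by the two isomorphisms
\begin{equation} \label{ident}
\HDR^{\bdot}(X) \xrightarrow{\ \epsilon\ }
\mrm{H}^{\bdot}(X, \mcal{A}^{\bdot}_X) \xleftarrow{\ \cl\ }
\mrm{H}^{\bdot} \Gamma(X, \mcal{A}^{\bdot}_X) .
\end{equation}

Let $\Omega^{\bdot}(\Delta^l)$ be the De Rham algebra of
$\mbb{Q}[t_0, \ldots, t_l] / (\sum t_i - 1)$. A map
$\sigma : [m] \to [l]$ acts by $\sigma^* t_i = \sum_{\sigma(j) = i} t_j$.
Note that tensoring a sheaf with a vector space commutes with taking
sections, because $X$ is noetherian.

\begin{dfn}
The $\Omega_X$-algebra $\tilde{\mcal{A}}^{\bdot}_X$ of
{\em Thom-Sullivan adeles} has as sections of bidegree $(p,q)$ the
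sequences $u = (u_l)_{l \geq 0}$, with
$u_l \in \Omega^q(\Delta^l) \otimes_{\mbb{Q}} \mcal{C}^p_l$, such that
\begin{equation} \label{compat}
(\sigma^* \otimes 1) u_l = (1 \otimes \sigma_*) u_m
\quad \text{for all nondecreasing } \sigma : [m] \to [l] .
\end{equation}
Product, differential and $\iota$ are defined termwise.
\end{dfn}

For $u$ of bidegree $(p,q)$ set
$\int_{\Delta} u := \int_{\Delta^q} u_q \in \mcal{C}^p_q$, the real
simplex being oriented by $\dd t_1 \cdots \dd t_q$. For $q > 0$ we have
$u_{q-1} = 0$, so by (\ref{compat}) the codegeneracies kill
$\int_{\Delta} u$. Stokes' formula and (\ref{compat}) give
\[ \int_{\Delta^{q+1}} (\dd \otimes 1) u_{q+1} =
\sum_i (-1)^i \int_{\Delta^q} (\partial^{i *} \otimes 1) u_{q+1} =
\partial \int_{\Delta^q} u_q . \]
The other part of the differential, $(-1)^q \otimes \dd$, integrates to
$(-1)^q \dd$. Thus
\begin{equation} \label{stokes}
\int_{\Delta} : \tilde{\mcal{A}}^{\bdot}_X \to \mcal{A}^{\bdot}_X
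\ \text{ is a map of complexes, and } \
\int_{\Delta} \circ \, \iota = \epsilon .
\end{equation}

\section{Connections with Coefficients}

Throughout this section $\mcal{B}$ is an arbitrary $\Omega_X$-algebra.

\begin{dfn}
A {\em $\mcal{B}$-connection} on $\mcal{E}$ is a $k$-linear map of
sheaves
$\nabla : \mcal{E} \to \mcal{B}^1 \otimes_{\mcal{O}_X} \mcal{E}$
such that $\nabla(a e) = \iota(\dd a) \otimes e + a \nabla e$ for
$a \in \mcal{O}_X$ and $e \in \mcal{E}$. An {\em adelic connection} is
an $\tilde{\mcal{A}}^{\bdot}_X$-connection.
\end{dfn}

The rule
$\nabla(b \otimes e) = \dd b \otimes e + (-1)^{\deg b} \, b \nabla e$
extends $\nabla$ to $\mcal{B} \otimes_{\mcal{O}_X} \mcal{E}$. So a
$\mcal{B}$-connection amounts to a connection on the
$\mcal{B}^0$-module $\mcal{B}^0 \otimes_{\mcal{O}_X} \mcal{E}$, which is
the definition used in \cite{HY2}.

The curvature $R := \nabla^2$ is $\mcal{B}$-linear. If $\bsym{e}$ is a
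local frame of $\mcal{E}$, written as a column, then
\[ \nabla \bsym{e} = \theta \bsym{e}, \qquad
R \bsym{e} = \Theta \bsym{e}, \qquad
\Theta = \dd \theta - \theta \theta , \]
and $\nabla \mapsto \theta$ is a bijection from connections over the
domain of $\bsym{e}$ to matrices of sections of $\mcal{B}^1$. The
entries of $\Theta$ have degree $2$, so they commute, and a change of
frame conjugates $\Theta$. Hence for $P \in I_r(k)$ the sections
$P(\Theta)$ glue to a section $P(R) \in \Gamma(X, \mcal{B})$, and
$P \mapsto P(R)$ is a $k$-algebra homomorphism.

We use two operations on connections. First, if the $\nabla_i$ are
$\mcal{B}$-connections and $b_i \in \Gamma(X, \mcal{B}^0)$ have sum $1$,
then $\sum b_i \nabla_i$ is a $\mcal{B}$-connection. Second, a
homomorphism $\phi : \mcal{B} \to \mcal{B}'$ turns $\nabla$ into a
$\mcal{B}'$-connection $\phi(\nabla) := (\phi \otimes 1) \circ \nabla$.
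Its matrix is $\phi(\theta)$, so its curvature $R'$ satisfies
$P(R') = \phi(P(R))$.

\begin{lem} \label{cw}
Let $\nabla$ be a $\mcal{B}$-connection on $\mcal{E}$, and let
$P \in I_r(k)$.
\begin{enumerate}
\item $\dd P(R) = 0$.
\item The class $[P(R)] \in \mrm{H}^{\bdot} \Gamma(X, \mcal{B})$ does
not depend on $\nabla$.
\item If $r = 1$, then $\cl(R) = \iota \, c_1(\mcal{E})$ in
$\mrm{H}^2(X, \mcal{B})$.
\end{enumerate}
\end{lem}

\begin{proof}
1.\ By Newton's identities the functions $\tr M^m$ generate $I_r(k)$.
From $\dd \Theta = \theta \Theta - \Theta \theta$ we get
$\dd \tr \Theta^m = \tr(\theta \Theta^m - \Theta^m \theta) = 0$.

\smallskip \noindent
2.\ Let $\nabla'$ be a second connection, with curvature $R'$. Consider
the connection $(1 - t) \nabla + t \nabla'$ with coefficients in
$\Omega^{\bdot}(\Delta^1) \otimes_{\mbb{Q}} \mcal{B}$, where $t = t_1$.
The value of $P$ on its curvature is $a(t) + \dd t \cdot b(t)$, for
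polynomials $a, b$ over $\Gamma(X, \mcal{B})$. Setting $t = 0, 1$ gives
$a(0) = P(R)$ and $a(1) = P(R')$. By part 1 we have
$\partial a / \partial t = \dd b$, with $\dd$ acting on the coefficients
of $b$. Therefore $P(R') - P(R) = \dd \int_0^1 b(t) \, \dd t$.

\smallskip \noindent
3.\ Take local generators with $e_i = g_{ij} e_j$, and write
$\nabla e_i = \theta_i e_i$. Then $\dd \theta_i = R$ and
$\theta_i - \theta_j = \iota(g_{ij}^{-1} \dd g_{ij})$. So the total
\v{C}ech coboundary of $\{ \theta_i \}$ is
$R - \iota \{ g_{ij}^{-1} \dd g_{ij} \}$.
\end{proof}

\section{The Universal Connection}

Let $\mcal{S} \subset \mcal{E}$ be a subbundle, i.e.\ a submodule which
is locally a direct summand, of constant rank $s \geq 0$. We say that a
$\mcal{B}$-connection {\em preserves} $\mcal{S}$ if
$\nabla \mcal{S} \subset \mcal{B}^1 \otimes_{\mcal{O}_X} \mcal{S}$.
For $\mcal{S} = 0$ this is no condition.

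\begin{lem} \label{univ}
There are an $\Omega_X$-algebra $\mcal{W} = \mcal{W}(\mcal{E}, \mcal{S})$
and a $\mcal{W}$-connection $\nabla_{\mrm{u}}$ on $\mcal{E}$,
preserving $\mcal{S}$, with these properties.
\begin{enumerate}
\item For any $\Omega_X$-algebra $\mcal{B}$, each $\mcal{B}$-connection
preserving $\mcal{S}$ equals $\phi(\nabla_{\mrm{u}})$ for a unique
homomorphism $\phi : \mcal{W} \to \mcal{B}$.
\item $\iota : \Omega^{\bdot}_X \to \mcal{W}$ is a quasi-isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that on an open set $U$ the sheaf $\mcal{E}$ has a frame whose
first $s$ members span $\mcal{S}$. A connection on $U$ preserves
$\mcal{S}$ exactly when $\theta_{ij} = 0$ for $i \leq s < j$. Let $J$ be
the set of the remaining pairs $(i,j)$.

Let $K$ be the free commutative graded $k$-algebra on generators $y, z$
of degrees $1, 2$, with $\dd y = z$ and $\dd z = 0$. Put
\[ \mcal{W}_U := \Omega^{\bdot}_U \otimes_k K^{\otimes J} . \]
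Let $\nabla_{\mrm{u}}$ be the connection whose matrix has the generator
$y_{ij}$ in each position $(i,j) \in J$, and $0$ elsewhere. To give a
homomorphism from $\mcal{W}_U$ to an $\Omega_U$-algebra $\mcal{B}$ is to
choose arbitrary images $\theta_{ij} \in \Gamma(U, \mcal{B}^1)$ of the
$y_{ij}$. This proves property 1 on $U$, and on every open subset of
$U$.

The elements $z^n$ and $y z^n$, $n \geq 0$, are a basis of $K$, and
$\dd(y z^n) = z^{n+1}$. So $k \to K$ is a homotopy equivalence of
complexes of vector spaces. Tensoring, we see that
$\Omega^{\bdot}_U \to \mcal{W}_U$ is a homotopy equivalence. This proves
property 2 on $U$.

Finally cover $X$ by such open sets. By property 1 the pairs
$(\mcal{W}_U, \nabla_{\mrm{u}})$ are uniquely isomorphic on overlaps,
and uniqueness forces the cocycle condition. So they glue. The local
homomorphisms $\phi$ glue for the same reason, and property 2 is local.
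\end{proof}

\begin{thm} \label{general}
Let $\mcal{B}$ be any $\Omega_X$-algebra, and let $R$ be the curvature
of a $\mcal{B}$-connection on $\mcal{E}$. For
$P = Q(P_1, \ldots, P_r)$ one has
\[ \cl P(R) = \iota \, Q(c_1(\mcal{E}), \ldots, c_r(\mcal{E}))
\in \mrm{H}^{\bdot}(X, \mcal{B}) . \]
\end{thm}

\begin{proof}
Since $\cl$ and $\iota$ are algebra homomorphisms, we may assume
$P = P_i$. Let $R_{\mrm{u}}$ be the curvature of the universal
connection with coefficients in $\mcal{W}(\mcal{E}, 0)$. By Lemma
\ref{univ}(2) there are unique classes $w_i \in \HDR^{2i}(X)$ with
$\iota \, w_i = \cl P_i(R_{\mrm{u}})$. Note that $w_0 = 1$.

Let $f : Y \to X$ be a morphism, $\mcal{B}'$ an $\Omega_Y$-algebra, and
$\nabla'$ a $\mcal{B}'$-connection on $f^* \mcal{E}$, with curvature
$R'$. We claim that
\begin{equation} \label{key}
\cl P_i(R') = \iota \, f^* w_i \in \mrm{H}^{2i}(Y, \mcal{B}') .
\end{equation}
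Indeed, $f_* \mcal{B}'$ is an $\Omega_X$-algebra, and
$e \mapsto \nabla'(f^* e)$ is an $f_* \mcal{B}'$-connection on
$\mcal{E}$. Its matrix in a frame $\bsym{e}$ is that of $\nabla'$ in the
frame $f^* \bsym{e}$. So Lemma \ref{univ}(1) gives a homomorphism
$\phi : \mcal{W}(\mcal{E}, 0) \to f_* \mcal{B}'$ with
$\phi \circ \iota = \iota \circ f^*$ and
$\phi(P_i(R_{\mrm{u}})) = P_i(R')$. Applying it to the equation defining
$w_i$ gives (\ref{key}).

In view of the case $f = \mrm{id}$, it remains to show that
$w_i = c_i(\mcal{E})$. Take for $f$ the projective bundle
$\pi : \mbb{P} \to X$, take
$\mcal{B}' := \mcal{W}(\pi^* \mcal{E}, \mcal{L})$, and let $\nabla'$ be
its universal connection. Then $\nabla'$ restricts to a connection on
the tautological line $\mcal{L}$, whose curvature we call $\omega$. In a
frame beginning with a generator of $\mcal{L}$, the first row of the
curvature matrix $\Theta'$ is $(\omega, 0, \ldots, 0)$. Hence
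\[ \sum_{i=0}^{r} (-1)^i P_i(R') \, \omega^{r-i} =
\det(\omega - \Theta') = 0 . \]
Now apply $\cl$. By (\ref{key}) and Lemma \ref{cw}(3) the result is
\[ \iota \Bigl( \sum_{i=0}^{r} (-1)^i \, \pi^* w_i \cdot h^{r-i} \Bigr)
= 0 \in \mrm{H}^{2r}(\mbb{P}, \mcal{B}') . \]
This $\iota$ is bijective, by Lemma \ref{univ}(2). So the $w_i$ satisfy
the relation (\ref{groth}) that defines the Chern classes.
\end{proof}

\section{Adelic Chern Forms}

\begin{proof}[Proof of Theorem \ref{main}]
1.\ For each $x \in X$ let
$\nabla_x : \widehat{\mcal{E}}_x \to
\widehat{\Omega}^1_{X,x} \otimes_{\widehat{\mcal{O}}_{X,x}}
\widehat{\mcal{E}}_x$
be a connection. Such connections exist: choose a basis and
differentiate the coordinates. By (A2), the rule
$\widehat{\nabla} e := (\nabla_x e)_x$ defines a
$\mcal{C}_0$-connection on $\mcal{E}$. Let
$v_i : \mcal{C}_0 \to \mcal{C}_l$ be the homomorphism induced by the
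map $[0] \to [l]$ with value $i$. Since $\sum t_i = 1$,
\begin{equation} \label{bary}
\nabla_l := \sum_{i=0}^{l} t_i \otimes v_i(\widehat{\nabla})
\end{equation}
is a connection with coefficients in
$\Omega^{\bdot}(\Delta^l) \otimes_{\mbb{Q}} \mcal{C}_l$. For
nondecreasing $\sigma : [m] \to [l]$ we have
\[ (\sigma^* \otimes 1)(\nabla_l) =
\sum_{j=0}^{m} t_j \otimes v_{\sigma(j)}(\widehat{\nabla}) =
(1 \otimes \sigma_*)(\nabla_m) . \]
Thus in any local frame of $\mcal{E}$ the matrices of the $\nabla_l$
satisfy (\ref{compat}), and $\nabla := (\nabla_l)_{l \geq 0}$ is an
adelic connection.

\smallskip \noindent
2.\ This is Lemma \ref{cw}(1),(2) for
$\mcal{B} = \tilde{\mcal{A}}^{\bdot}_X$.

\smallskip \noindent
3.\ Put $c := Q(c_1(\mcal{E}), \ldots, c_r(\mcal{E}))$. By Theorem
\ref{general} we have $\cl P(R) = \iota(c)$ in
$\mrm{H}^{\bdot}(X, \tilde{\mcal{A}}^{\bdot}_X)$. Apply the map on
hypercohomology induced by $\int_{\Delta}$. By (\ref{stokes}) we obtain
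\[ \cl \int_{\Delta} P(R) = \epsilon(c) \in
\mrm{H}^{\bdot}(X, \mcal{A}^{\bdot}_X) . \]
Under the identification (\ref{ident}) this is the assertion.
\end{proof}

\begin{rem} \label{compare}
The connection (\ref{bary}) has matrices of bidegree $(1,0)$, and its
component along a chain $(x_0, \ldots, x_l)$ is
$\sum t_i \nabla_{x_i}$. So it is the same connection as in \cite{HY2},
with the same Chern forms. Parts 2 and 3 apply to all adelic
connections, whether of this shape or not.

In \cite{HY2} the classes $[P(R)]$ are viewed in $\HDR^{\bdot}(X)$ by
means of the map
$\mrm{H}^{\bdot} \Gamma(X, \tilde{\mcal{A}}^{\bdot}_X) \to
\mrm{H}^{\bdot} \Gamma(X, \mcal{A}^{\bdot}_X)$
induced by $\int_{\Delta}$, which is known to be an isomorphism of
algebras (\cite{BG}, \cite{HS}). Part 2 of Theorem \ref{main} proves
independence of $\nabla$ in the source of this map, and part 3 computes
the image of $[P(R)]$ for every $P$, products included. This is why
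neither the bijectivity nor the multiplicativity of the map had to be
used.
\end{rem}

\end{document}
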